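**ON CYCLIC FORMALITY IN ALL DIMENSIONS**

Claude

*Autonomous unpublished manuscript*

1. Introduction
2. The equivariant operad of little discs
3. The deformation complex
4. Proof of the cyclic Formality Theorem
5. Applications

**Abstract.** The cyclic Formality conjecture describes the Hochschild complex of a manifold together with the rotations of the plane. We solve the corresponding problem for the rotations of $\mathbb R^m$, for every $m\ge2$. For any smooth affine variety we decide when its higher Hochschild complex carries an action of $SO(m)$ compatible with the little $m$-discs structure, and we classify all such actions. For even $m$ the answer is governed by the divergence operator. For odd $m$ no volume form is needed, but the expected formality statement is false: polyvector fields must be replaced by differential operators on half-densities. As an application we construct oriented quantizations of shifted Poisson structures in odd dimensions.

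## 1. Introduction

**1.1.** Let $X$ be an affine space with a volume form. The cyclic Formality conjecture, due to Kontsevich and stated in [S], compares the dg Lie algebra of cyclically invariant Hochschild cochains with
$$\{T_{\rm poly}^\bullet[u],\ u\cdot{\rm div}\},\qquad \deg u=2. \tag{1}$$
The quasiisomorphism of complexes was established in [S]. The conjecture was proved by Willwacher and Calaque [WC], after the divergence-free case had been treated in [FS]. Campos [Ca] extended it to homotopy BV algebras.

The bicomplex of [S] exhibits the cyclic cochains as the homotopy invariants of a circle action on the Hochschild complex. This circle is the group $SO(2)$ rotating the little discs (see [BR]), and $\mathbb C[u]=H^\bullet(BSO(2))$. In this form the conjecture makes sense in every dimension.

**1.2.** We work over $\mathbb C$ with cohomological grading. Operads have no operations of arity zero. Fix $n\ge1$ and put $m=n+1$.

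Let $E_m$ be the chain operad of little $m$-discs and $P_m$ its homology. A $P_m$-algebra has a commutative product $\mu$ and a Poisson bracket $\lambda$ of degree $1-m$. A *framed* $E_m$-algebra is an algebra over the chains of the framed little $m$-discs operad. A *rotation structure* on an $E_m$-algebra is a lift of it to a framed one. This is the datum needed to integrate the algebra over oriented, rather than parallelized, $m$-manifolds.

The homotopy invariants $C^{hG}$ of a framed algebra $C$ under $G=SO(m)$ will be called its *cyclic complex*. It is a module over
$$R=H^\bullet(BG)=\begin{cases}\mathbb C[p_1,\dots,p_{l-1},e],& m=2l,\\ \mathbb C[p_1,\dots,p_l],& m=2l+1,\end{cases}$$
where $\deg p_i=4i$ and $\deg e=m$. For odd $m$ we write $p=p_l$, so that $\deg p=2n$. We put $V[[R]]=\prod_sV\otimes R^s$ and denote the augmentation ideal by $R^+$.

Let $X$ be a smooth affine variety with canonical bundle $K_X$. Let $C_n(X)$ be the Hochschild cochain complex of $\mathcal O(X)$ regarded as an $E_n$-algebra. It is an $E_m$-algebra [L], and its cohomology is the $P_m$-algebra of shifted polyvector fields
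$$B={\rm Sym}_{\mathcal O(X)}(T_X[-n])$$
with the Schouten bracket [To], [CW]. The complex $C_1(X)$ is the usual Hochschild complex.

**1.3.** There are two candidates for the cyclic complex of $C_n(X)$, according to the parity of $m$.

**1.3.1.** Let $m$ be even. A flat connection $\nabla$ on $K_X$, for instance the one given by a volume form, defines a divergence operator on $B$ of degree $-n$ and square zero. Put
$$\mathcal B=\{B[[R]],\ e\cdot{\rm div}_\nabla\}. \tag{2}$$
For $m=2$ this is (1).

**1.3.2.** Let $m$ be odd. Let $D$ be the algebra of differential operators on half-densities. It is defined whether or not $K_X$ has a square root. It has the order filtration $F_jD$ and the transposition $a\mapsto a^t$. Place the space
$$\{a\in F_jD\mid a^t=(-1)^ja\}$$
in degree $jn$, and let $\mathcal D$ be the direct sum of these spaces. Let $p$ act by the inclusions $F_jD\subset F_{j+2}D$. Then $\mathcal D$ is free over $\mathbb C[p]$, and $\mathcal D/p\mathcal D=B$. Put
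$$\mathcal B=\mathcal D\,\widehat\otimes_{\mathbb C[p]}R,\qquad \mu(a,b)=\tfrac12(ab+ba),\qquad\lambda(a,b)=ab-ba, \tag{3}$$
with zero differential. Here $\mu$ adds the indices $j$, and $\lambda$ adds them and subtracts one.

We show in Section 2 that each of (2) and (3) determines a framed $E_m$-algebra of which it is the cyclic complex. We call this framed algebra the *standard model*.

**1.4. Cyclic Formality Theorem.** Consider framed $E_m$-algebras together with an isomorphism of their cohomology with the $P_m$-algebra $B$. Let $\mathcal F(X)$ be the set of their classes under equivalences which induce the identity of $B$. Put
$$\Phi(X)=\bigoplus_{0\le s<m}H^{m+1-s}_{\rm DR}(X)\otimes R^s\ \oplus\ \Omega^1_{\rm closed}(X)\otimes R^m. \tag{4}$$

**Theorem.** *Let $X$ be a smooth affine variety and $m\ge2$.*

(i) *The set $\mathcal F(X)$ is nonempty if and only if $m$ is odd or $K_X$ has a flat connection.*

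(ii) *In that case there is a bijection $\mathcal F(X)\to\Phi(X)$ which takes the standard model to $0$.*

(iii) *The component of this bijection in $H^{m+1}_{\rm DR}(X)$ is a complete invariant of the underlying $E_m$-algebra, with its identification of cohomology.*

**Corollary.** (a) *The complex $C_n(X)$ has a rotation structure if and only if $n$ is even or $K_X$ has a flat connection.*

(b) *Let $X$ be an affine space and $n$ be even. Then the rotation structure is unique up to equivalence, and its cyclic complex is* (3).

(c) *Let $X$ be an affine space and $n$ be odd. Then every rotation structure is equivalent to exactly one with cyclic complex*
$$\Big\{B[[R]],\ e\cdot{\rm div}_\nabla+\sum_r r\cdot\iota_{\alpha_r}\Big\}. \tag{5}$$
*Here $\nabla$ is a flat connection on $K_X$, $r$ runs over the monomials of degree $m$ in the Pontryagin classes, and the $\alpha_r$ are closed 1-forms.*

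These equivalences respect the product and the bracket up to coherent homotopy. In particular they are $L_\infty$-quasiisomorphisms. The sum in (5) is empty unless $4\mid m$. For $n=1$, part (c) is the cyclic Formality conjecture in its homotopical form. For even $n$, the undeformed algebra $B[[R]]$ is never the answer (Proposition 5.1).

**1.5.** The main input is the computation by Khoroshkin and Willwacher [KW] of the real homotopy type of the $SO(m)$-action on little discs. Section 2 translates it into a statement about algebras. That rotation invariance leads to quantization is the principle of the $\Omega$-background. It was formulated in these terms in [BBBDN], and Butson [Bu] developed it for circle actions.

The rigidity method of Sections 3 and 4 goes back to Tamarkin [Ta]; see also [DTT]. Formality of $C_n(X)$ without rotations was studied in [To] and [CW]. The use of the anti-involution in Section 5 follows Pridham [P]. To my knowledge the classification in Theorem 1.4, its consequences for $n\ge2$, and Theorem 5.3(i) are new.

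The proof gives no explicit formula for the equivalences, and we do not treat non-affine varieties.

## 2. The equivariant operad of little discs

**2.1.** We define an operad $\mathcal Q$ over $R$. It is free over $R$, and $\mathcal Q/R^+\mathcal Q=P_m$.

For even $m$ put $\mathcal Q=P_m\otimes R$, with the differential
$$d\mu=e\lambda,\qquad d\lambda=0. \tag{6}$$
The divergence is a derivation of the bracket, and its failure to be a derivation of the product is the bracket. Hence (2) is a $\mathcal Q$-algebra, once the sign of the divergence is chosen to match (6).

For odd $m$, let $\hbar$ be a variable of degree $n$ with $\hbar^2=p$, and write $a\circ b=\frac12(ab+ba)$. Consider the $\mathbb C[p]$-suboperad of ${\rm Ass}[\hbar^{\pm1}]$ generated by
$$\mu(a,b)=a\circ b,\qquad \lambda(a,b)=\hbar^{-1}(ab-ba).$$
These operations satisfy the Jacobi identity, the Leibniz rule, and
$$(a\circ b)\circ c-a\circ(b\circ c)=\tfrac p4\,\lambda(b,\lambda(a,c)). \tag{7}$$
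By the Poincaré–Birkhoff–Witt theorem these are defining relations, and the operad is free over $\mathbb C[p]$ with reduction $P_m$. It is the Livernet–Loday operad (see [MR]). Let $\mathcal Q$ be its extension of scalars to $R$. Then (3) is a $\mathcal Q$-algebra.

**2.2.** We recall the result of [KW]. Let ${\rm Graphs}_m$ be Kontsevich's operad of graphs [K2]. Its graphs with no internal vertices are the monomials in symbols $t_{ij}=(-1)^mt_{ji}$ of degree $1-m$. The map $\mu\mapsto1$, $\lambda\mapsto t_{12}$ is a quasiisomorphism $P_m\to{\rm Graphs}_m$ ([K2], [LaV]).

A Maurer–Cartan element $\mathfrak m$ of the graph complex, with coefficients in $R^+$, twists the differential of ${\rm Graphs}_m[[R]]$. Add the one-edge graph to $\mathfrak m$, and declare one vertex external in all possible ways. This gives a unary operation. On a graph with no internal vertices, the twisted differential is the operadic commutator with this operation.

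**Theorem** (Khoroshkin–Willwacher). *The operad $E_m^{hG}$, which is the $R$-linear dual of the cooperad of equivariant cochains of the little discs, is equivalent over $R$ to ${\rm Graphs}_m[[R]]$ with the differential twisted by an element $\mathfrak m$. Up to gauge equivalence,*
$$\mathfrak m=e\cdot(\text{tadpole})\quad(m\ \text{even}),\qquad \mathfrak m=\sum_{j\ge1}\frac{p^j}{4^j}\,\frac{\Theta_{2j+1}}{2\,(2j+1)!}\quad(m\ \text{odd}),$$
*where $\Theta_k$ is the graph with two vertices joined by $k$ edges.*

We are free to rescale $e$ and $p$ by nonzero constants, and we do so to fit (6) and (7).

**2.3. Proposition.** *The functor $C\mapsto C^{hG}$ is an equivalence from framed $E_m$-algebras to $\mathcal Q$-algebras in derived complete dg $R$-modules. Forgetting the rotation structure corresponds to reduction modulo $R^+$, followed by the resulting equivalence $P_m\simeq E_m$.*

*Proof.* The framed operad is the semidirect product of the little discs operad with $G$. So a framed algebra is an $E_m$-algebra in the category of complexes with a homotopy $G$-action, where $G$ also acts on the operad [SW].

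The group $G$ is compact and connected. By Koszul duality (see [DG]), $V\mapsto V^{hG}$ identifies this category with that of derived complete $R$-modules, and $V^{hG}\otimes^L_R\mathbb C\simeq V$. The lax monoidal structure of this functor is an equivalence modulo $R^+$. Hence it is an equivalence for the completed tensor product. It remains to show that $E_m^{hG}\simeq\mathcal Q$.

Let $m$ be even. The commutator with the tadpole adds an edge between two distinct vertices. It sends $1$ to a nonzero multiple of $t_{12}$, and it sends $t_{12}$ to a multiple of $t_{12}^2=0$. Therefore $\mu\mapsto1$, $\lambda\mapsto t_{12}$ is a map of dg operads from $\mathcal Q$ to the twisted graph operad.

Let $m$ be odd. The operation $\exp(\hbar t_{12}/2)$ is the universal Moyal product, and it is associative. So
$$\mu\mapsto\cosh(\hbar t_{12}/2),\qquad\lambda\mapsto 2\hbar^{-1}\sinh(\hbar t_{12}/2) \tag{8}$$
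respects the relations of $\mathcal Q$, and both series involve only $p=\hbar^2$. The sum of the one-edge graph and $\mathfrak m$ is half of the second series in (8), with both vertices made internal. The twisted differential of the operations (8) is therefore their commutator with $\lambda(\bullet,-)$, where $\bullet$ is an internal vertex. This commutator vanishes by the Leibniz and Jacobi identities.

In both cases we have a map of operads whose reduction modulo $R^+$ is the quasiisomorphism $P_m\to{\rm Graphs}_m$. Both operads are topologically free over $R$, so the map is a quasiisomorphism. ∎

**2.4.** We shall use the Koszul resolution of $\mathcal Q$.

For even $m$, the differential (6) induces one on the Koszul dual cooperad of $P_m$ tensored with $R$.

For odd $m$, the quadratic dual of $\mathcal Q$ is, up to suspension, the suboperad
$$\mathcal Q^!\subset{\rm Ass}[\hbar]\quad\text{generated by}\quad ab-ba\ \text{ and }\ \hbar\,(a\circ b). \tag{9}$$
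The first generator is dual to $\mu$ and the second to $\lambda$. To see this, note that (9) is again a Livernet–Loday operad, so it is flat. The two modules of relations are direct summands of complementary ranks. They are orthogonal after $p$ is inverted, because ${\rm Ass}$ is self-dual.

In both cases the cobar construction on the dual cooperad reduces modulo $R^+$ to the Koszul resolution of $P_m$. Hence it resolves $\mathcal Q$. Homotopy $\mathcal Q$-algebra structures on $V[[R]]$ are thus the Maurer–Cartan elements of a convolution dg Lie algebra [LV]. We include in it the cochains of arity one, so that the differential of $V[[R]]$ is part of the structure.

## 3. The deformation complex

**3.1.** Let $\mathfrak g$ be the convolution algebra of 2.4 for $V=B$. Let $\mathfrak g_0$ be the corresponding algebra for the operad $P_m$. As a module, $\mathfrak g=\mathfrak g_0[[R]]$.

**Definition.** A cochain of arity $a$ with coefficient in $R^s$ has *level*
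$$\nu=a-1+s.$$

The algebra $\mathfrak g$ is the product of its components of level $\nu\ge0$. We write $F^\nu$ for the part of level at least $\nu$, and $Y_\nu$ for the component of level $\nu$ of a cochain $Y$.

The bracket of $\mathfrak g_0[[R]]$ adds levels. The differential and the bracket of $\mathfrak g$ differ from those of $\mathfrak g_0[[R]]$ only by multiples of $e$ or of $p$. These corrections raise the level by at least $m$.

The product and the bracket of $B$ form a Maurer–Cartan element $Z_1\in\mathfrak g_0$ of level one. The operator $\partial=[Z_1,-]$ on $\mathfrak g_0[[R]]$ raises the level by one. Denote by $H^i_\nu$ its cohomology in degree $i$ and level $\nu$.

**3.2. Lemma.** *The set $\mathcal F(X)$ is the set of Maurer–Cartan elements of $\mathfrak g$ lying in $Z_1+F^2$, modulo the gauge group $\exp(F^1\mathfrak g^0)$.*

*Proof.* By Proposition 2.3 we have to classify $\mathcal Q$-algebras whose reduction has cohomology $B$. Choose a topologically free model of such an algebra, and a contraction of its reduction onto $B$. The perturbation lemma extends this to a contraction onto $B[[R]]$, with a differential having coefficients in $R^+$.

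Homotopy transfer [LV, Ch. 10] now gives a homotopy $\mathcal Q$-algebra structure on $B[[R]]$. Its component of level zero vanishes. Since $R^1=0$, its component of level one is $Z_1$. Conversely, every such structure can be rectified to a $\mathcal Q$-algebra.

Equivalences between these minimal structures are represented by $\infty$-isomorphisms. An $\infty$-isomorphism induces the identity of $B$ exactly when it lies in $\exp(F^1\mathfrak g^0)$. ∎

**3.3. Key-lemma.** *For $\nu\ge1$ one has:*

(a) $H^0_\nu=0$ *unless* $\nu=m-1$;

(b) $H^1_\nu=0$ *unless* $\nu=m$, *and* $H^1_m=\Phi(X)$;

(c) $H^2_\nu=0$ *for* $\nu\ge m+2$.

*Proof.* The differential on $\mathfrak g_0$ is the sum of the Harrison differential of the product and the Chevalley–Eilenberg differential of the bracket. The graded commutative algebra $B$ is smooth. So the Harrison cohomology consists of the multiderivations of $B$ of arity $a\ge1$, and the remaining differential is the Poisson differential. This is the standard computation (see [Ta], [CW]). There is no convergence problem, because $\partial$ is homogeneous for the arity.

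The bracket of $B$ is nondegenerate. The map $df\mapsto\{f,-\}$ therefore identifies the multiderivations with the truncated de Rham complex $\Omega^{\ge1}_B$.

Take an $a$-form of degree $w$ for the grading inherited from $B$. It corresponds to an $a$-ary operation of degree $w-a(m-1)$. An $a$-ary bracket which is a cochain of degree one has degree $1-(a-1)m$ as an operation. So our form is a cochain of degree $w+a-m$. With a coefficient in $R^s$, its degree is
$$i=\nu+1-m+w. \tag{10}$$

Contraction with the Euler field of $B$ shows that a closed form with $w>0$ and $a\ge2$ is exact in $\Omega^{\ge1}_B$. The forms with $w=0$ are the forms on $X$. So the cohomology consists of three kinds of classes:

- $H^a_{\rm DR}(X)\otimes R^s$, with $a\ge2$ and $w=0$;
- $\Omega^1_{\rm closed}(X)\otimes R^s$, with $a=1$ and $w=0$;
- classes with $a=1$ and $w\ge m-1$.

For the first two kinds, (10) gives $\nu=i+m-1$. For $i=1$ they form exactly the space (4).

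For the third kind, (10) gives $\nu\le i$, and $\nu=s$ is even. Such classes do not occur with $\nu\ge1$ and $i\le1$. For $i=2$ they have $\nu\le2<m+2$. ∎

## 4. Proof of the cyclic Formality Theorem

**4.1. Existence.** The standard models of 1.3 prove the "if" part of (i).

Conversely, let $m$ be even and take a Maurer–Cartan element as in Lemma 3.2. Set all $p_i=0$. The differential of the resulting structure is $e\Delta+O(e^2)$, where $\Delta$ is an operator on $B$ of degree $-n$.

Consider the terms of arity two and of order one in $e$ in the Maurer–Cartan equation. By (6), they say that the failure of $\Delta$ to be a derivation of the product is the bracket, and that $\Delta$ is a derivation of the bracket. Restrict $\Delta$ to vector fields. With the appropriate choice of sign we obtain a map $\delta:T_X\to\mathcal O(X)$ such that
$$\delta(fv)=f\,\delta(v)+v(f),\qquad \delta[v,v']=v(\delta v')-v'(\delta v).$$
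The formula $\nabla_v\omega=L_v\omega-\delta(v)\,\omega$ then defines a flat connection on $K_X$ (compare [Ko]). This proves (i).

**4.2.** From now on we assume that a standard model exists. Let $Z$ be its Maurer–Cartan element. For odd $m$ we use any splitting $\mathcal D\simeq B[p]$ to define it. In both cases $Z\in Z_1+F^m$. So the differential of $\mathfrak g$ twisted by $Z$ has the form
$$d_Z=\partial+(\text{terms raising the level by at least }m). \tag{11}$$
We have to classify the solutions $Y\in F^2$ of
$$d_ZY+\tfrac12[Y,Y]=0 \tag{12}$$
up to gauge equivalence.

We use two observations repeatedly. Let $Y,Y'\in F^2$ be solutions with $Y'-Y\in F^\nu$.

1. The component of level $\nu+1$ of the difference of their equations is $\partial(Y'-Y)_\nu=0$. All other terms have level at least $\nu+2$.
2. A gauge transformation $\exp(z)$, with $z$ of level $\nu-1\ge1$, changes $Y$ by $-\partial z$ modulo $F^{\nu+1}$.

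**4.2.1. Lemma.** *Every solution of* (12) *is gauge equivalent to one in $F^m$.*

*Proof.* Suppose that $Y\in F^\nu$ with $2\le\nu<m$. Comparing $Y$ with the solution $0$, we see that $Y_\nu$ is a cocycle. By Key-lemma 3.3(b) it is a coboundary, so a gauge transformation removes it. ∎

A solution $Y\in F^m$ has a class $[Y_m]\in H^1_m=\Phi(X)$.

**4.2.2. Lemma.** *Two solutions in $F^m$ with the same class are gauge equivalent.*

*Proof.* One gauge transformation makes them agree in level $m$. If they agree below some level $\nu>m$, their difference in level $\nu$ is a cocycle. It is a coboundary by 3.3(b), so a gauge transformation of level $\nu-1$ removes it. The infinite product of these transformations converges. ∎

**4.2.3. Lemma.** *Gauge equivalent solutions $Y,Y'\in F^m$ have the same class.*

*Proof.* Let $\exp(z)$ take $Y$ to $Y'$, with $z\in F^\nu$ and $\nu\ge1$.

Suppose that $\nu<m-1$. Then $Y$ and $Y'$ both vanish in level $\nu+1$, and hence $\partial z_\nu=0$. By 3.3(a), $z_\nu=\partial y$ for some $y$ of degree $-1$ and level $\nu-1$. The element $d_{Z+Y}\,y$ lies in $F^\nu$ and has leading term $z_\nu$. It is closed for $d_{Z+Y}$, so its exponential fixes $Y$. After composing $\exp(z)$ with the inverse of this exponential, we have $z\in F^{\nu+1}$.

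Thus we may assume that $z\in F^{m-1}$. Then $Y'_m-Y_m=-\partial z_{m-1}$. ∎

**4.2.4. Lemma.** *Every element of $H^1_m$ is the class of a solution.*

*Proof.* Start with a cocycle $Y=Y_m$ representing the element. By (11), its curvature $d_ZY+\frac12[Y,Y]$ lies in $F^{2m}\subset F^{m+2}$.

Suppose that the curvature of some $Y\in F^m$ lies in $F^\nu$, with $\nu\ge m+2$. By the Bianchi identity its component of level $\nu$ is a cocycle. By 3.3(c) this cocycle is $\partial y$, with $y$ of level $\nu-1>m$. The curvature of $Y-y$ then lies in $F^{\nu+1}$.

These corrections converge, and they do not change $Y_m$. ∎

**4.3.** Lemmas 3.2 and 4.2.1–4.2.4 prove (ii).

The same argument applies with $R$ replaced by $\mathbb C$, where the base point $Z_1$ always exists. It shows that $E_m$-algebras with cohomology $B$ are classified by $H^{m+1}_{\rm DR}(X)$. Reduction modulo $R^+$ takes $Z$ to $Z_1$, and takes $[Y_m]$ to its component with $s=0$. This proves (iii). ∎

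**4.4. Proof of Corollary 1.4.** The "only if" part of (a) follows from (i).

For the converse, let $\beta\in H^{m+1}_{\rm DR}(X)$ be the invariant of $C_n(X)$. By (ii) there is a framed algebra whose invariant has component $\beta$ in $H^{m+1}_{\rm DR}(X)$. By (iii) its underlying $E_m$-algebra is equivalent to $C_n(X)$. This proves (a).

Now let $X$ be an affine space. Then $\Phi(X)=\Omega^1_{\rm closed}(X)\otimes R^m$. For odd $m$ this space is zero, which gives (b).

Let $m$ be even. For a closed 1-form $\alpha$, the contraction $\iota_\alpha$ is a derivation of both the product and the bracket of $B$. It anticommutes with the divergence and with the other contractions. So (5) is a $\mathcal Q$-algebra.

Changing $\nabla$ by a closed form $\alpha$ changes the divergence by $\pm\iota_\alpha$. Under the identification in 3.3, the derivation $\iota_\alpha$ corresponds to $\pm\alpha$. Hence the algebras (5) realize each element of $\Phi(X)$ exactly once. This gives (c). ∎

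## 5. Applications

**5.1. Failure of the naive conjecture.** It is natural to expect that, in the absence of an Euler class, the cyclic complex is simply $B[[R]]$. This is not so.

**Proposition.** *Let $n$ be even and $X=\mathbb A^d$, $d\ge1$. For any rotation structure on $C_n(X)$, the cohomology of the cyclic complex is not isomorphic, as a graded Lie algebra over $R$, to $B[[R]]$ with the Schouten bracket.*

*Proof.* By Corollary 1.4(b), this cohomology is $\mathbb C[x_i,\xi_i][[R]]$, where $\deg\xi_i=n$, with the Moyal bracket
$$\{f,g\}+\frac p{24}\,\Pi^3(f,g)+O(p^2).$$
Here $\Pi^3$ is the cube of the Poisson bidifferential operator. The rest of the proof is Groenewold's classical argument.

Suppose that an isomorphism exists. We may assume that it is the identity modulo $R^+$. Set $p_i=0$ for $i<l$, and look at the terms of order one in $p$. We obtain a linear map $T$, lowering the degree in $\xi$ by two, such that
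$$\Pi^3(f,g)=T\{f,g\}-\{Tf,g\}-\{f,Tg\}. \tag{13}$$

Take $f=\sum x_i\xi_i$. Then $Tf=0$ and $\Pi^3(f,-)=0$, so $T$ commutes with $\{f,-\}$. Hence $T$ also lowers the degree in $x$ by two. In particular it kills all cubic monomials in $x=x_1$ and $\xi=\xi_1$. Now
$$\{\xi^3,x^3\}=9x^2\xi^2,\qquad \Pi^3(\xi^3,x^3)=36,$$
$$\{x\xi^2,x^2\xi\}=3x^2\xi^2,\qquad \Pi^3(x\xi^2,x^2\xi)=-12.$$
So (13) gives both $T(x^2\xi^2)=4$ and $T(x^2\xi^2)=-4$, a contradiction. ∎

**5.2. Examples.**

(i) Let $m=3$. Then $\Phi(X)=H^4_{\rm DR}(X)$. Thus every $E_3$-algebra with cohomology $\mathcal O(T^*[2]X)$ has a rotation structure, unique up to equivalence. If the $E_3$-algebra is formal, its cyclic complex is built from the differential operators on half-densities. No other twist of differential operators is compatible with the full group $SO(3)$.

(ii) Let $X$ be the complement of a smooth curve of bidegree $(1,2)$ in $\mathbb P^1\times\mathbb P^1$. It is affine, and $c_1(K_X)\ne0$ in $H^2_{\rm DR}(X)$. So $C_n(X)$ has a rotation structure exactly when $n$ is even.

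(iii) Let $m=5$ and $X=(\mathbb C^*)^2$. Then $\Phi(X)=H^2_{\rm DR}(X)\otimes p_1\simeq\mathbb C$. So $C_4(X)$ has a one-parameter family of inequivalent rotation structures.

**5.3. Oriented deformation quantization.** Let $A$ be a graded commutative algebra. An *$(m-1)$-shifted Poisson structure* on $A$ is a homotopy $P_m$-structure given by the product of $A$ and by multiderivations $\pi_a$ of arity $a\ge1$ and degree $1-(a-1)m$. In particular $\pi_1$ is a differential.

Formality of the little discs turns $(A,\pi)$ into an $E_m$-algebra. This is the quantization of [CPTVV]. It can be integrated over parallelized manifolds, and we ask whether it has a rotation structure.

**Theorem.** (i) *Let $m\ge3$ be odd, and let $A$ be freely generated by finitely many elements of nonnegative degree. Assume that $m\ge5$, or that $A^0=\mathbb C$, or that $\pi=\pi_2$. Then the quantization of $(A,\pi)$ has a rotation structure.*

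(ii) *Let $m$ be even and $\pi=\pi_2$, with $A$ arbitrary. Then the quantization has a rotation structure if and only if the bracket is generated by an operator $\Delta$ of degree $1-m$ with $\Delta^2=0$.*

*Proof of* (ii). Given $\Delta$, the complex $\{A[[R]],e\Delta\}$ is a $\mathcal Q$-algebra lifting $A$.

Conversely, transfer a lift to $A[[R]]$ as in 3.2, and set all $p_i=0$. Its differential is $e\Delta+O(e^2)$, so $\Delta^2=0$. As in 4.1, $\Delta$ generates the bracket. ∎

*Proof of* (i). We use Kontsevich's morphism $\mathcal U$ [K1] for the graded algebra $A$ [CF]. It has the following properties.

- The operations of arity $r$ in $\mathcal U_j$ are given by graphs with $2j+r-2$ edges.
- $\mathcal U_1$ is the Hochschild–Kostant–Rosenberg map.
- The values of $\mathcal U$ vanish when one of their arguments is a constant.
- The reflection of the upper half-plane shows that $\mathcal U$ intertwines multiplication of $a$-vector fields by $(-1)^{a-1}$ with passage to the opposite $A_\infty$-structure.

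Since $\deg\hbar=m-1$ is even, the series
$$\gamma=\sum_{a\ge1}\hbar^{a-1}\pi_a$$
is a Maurer–Cartan element in the ordinary Lie algebra of polyvector fields of $A$, with coefficients in $\mathbb C[[\hbar]]$. Its term of arity $a$ has degree $2-a$. Put
$$b=\mu_A+\sum_{j\ge1}\frac1{j!}\,\mathcal U_j(\gamma,\dots,\gamma),$$
where $\mu_A$ is the product of $A$.

A vertex with $a$ outgoing edges carries the factor $\hbar^{a-1}$. By the count of edges, the term of arity $r$ in $\mathcal U_j(\gamma,\dots,\gamma)$ is therefore proportional to $\hbar^{j+r-2}$. So the series converges, and $b=\sum_{r\ge0}b_r$ is a curved $A_\infty$-structure on $A[[\hbar]]$. For $r\ge1$ we have
$$b_r=\delta_{r,2}\,\mu_A+\hbar^{r-1}\,\mathcal U_1(\pi_r)+O(\hbar^r), \tag{14}$$
and by the reflection property
$$b(-\hbar)=b(\hbar)^{\rm op}. \tag{15}$$

We first remove the curvature $b_0$. Passage to the opposite structure changes the sign of the curvature. So (15) gives
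$$b_0=\sum_{i\ {\rm odd}}\hbar^ic_i,\qquad c_i\in A^{2-i(m-1)}.$$

- If $m\ge5$, all these degrees are negative, and $b_0=0$.
- If $m=3$, only $c_1\in A^0$ can be nonzero. When $A^0=\mathbb C$ it is a constant. A constant curvature does not contribute to the $A_\infty$-relations, by the third property above, so we may delete it.
- If $\pi=\pi_2$, the count of edges forces $r=2$, and $b_0=0$.

Thus we have an $A_\infty$-structure with no curvature which satisfies (14) and (15).

View this structure as a Maurer–Cartan element in $\prod_r({\rm Ass}(r)\otimes{\rm End}_A(r))^{S_r}[[\hbar]]$, with the usual suspension. Let $\mathcal Q^![\hbar]$ be the $\mathbb C[\hbar]$-span of the operad (9). It contains the commutator, and it contains
$$\hbar\,ab=\hbar\,(a\circ b)+\tfrac\hbar2(ab-ba).$$
Hence it contains $\hbar^{r-1}{\rm Ass}(r)$. The term $\mu_A$ is commutative, so it is paired with the commutator. By (14), our Maurer–Cartan element therefore has coefficients in $\mathcal Q^![\hbar]$.

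Consider the involution $ab\mapsto-ba$, $\hbar\mapsto-\hbar$. It fixes both generators in (9), so its invariants in $\mathcal Q^![\hbar]=\mathcal Q^!\oplus\hbar\mathcal Q^!$ are $\mathcal Q^!$. Equation (15) says that our element is invariant. By 2.4 it defines a homotopy algebra over the Livernet–Loday operad, with parameter $p$.

It remains to compute the reduction modulo $p$. The terms $O(\hbar^r)$ in (14) lie in $\hbar\,\mathcal Q^![\hbar]$ and disappear. Modulo $\hbar\,\mathcal Q^![\hbar]$, the element $\hbar^{r-1}a_1\cdots a_r$ equals the $r$-fold product formed with the second generator in (9). This product is dual to the $r$-ary bracket, and it is paired with the skew-symmetrization of $\mathcal U_1(\pi_r)$, that is, with $\pi_r$.

So the reduction is $(A,\mu_A,\pi)$. Extending scalars from $\mathbb C[p]$ to $R$ and applying Proposition 2.3 gives the rotation structure. ∎

For example, let $\mathfrak h$ be a finite-dimensional Lie algebra and $m$ be odd. The theorem applies to ${\rm Sym}(\mathfrak h[1-m])$ with the linear bracket, and the resulting cyclic complex is built from $U(\mathfrak h)$ in the way that (3) is built from $D$. It also applies to every even-shifted Poisson structure, of positive shift, on the Chevalley–Eilenberg complex of $\mathfrak h$.

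## References

[BBBDN] C. Beem, D. Ben-Zvi, M. Bullimore, T. Dimofte, A. Neitzke, Secondary products in supersymmetric field theory, Ann. Henri Poincaré 21 (2020).

[BR] C. Brav, N. Rozenblyum, The cyclic Deligne conjecture and Calabi–Yau structures, preprint, 2023.

[Bu] D. Butson, Equivariant localization in factorization homology and applications in mathematical physics I, preprint, 2020.

[Ca] R. Campos, BV formality, Adv. Math. 306 (2017).

[CF] A. Cattaneo, G. Felder, Relative formality theorem and quantisation of coisotropic submanifolds, Adv. Math. 208 (2007).

[CPTVV] D. Calaque, T. Pantev, B. Toën, M. Vaquié, G. Vezzosi, Shifted Poisson structures and deformation quantization, J. Topol. 10 (2017).

[CW] D. Calaque, T. Willwacher, Triviality of the higher formality theorem, Proc. Amer. Math. Soc. 143 (2015).

[DG] W. Dwyer, J. Greenlees, Complete modules and torsion modules, Amer. J. Math. 124 (2002).

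[DTT] V. Dolgushev, D. Tamarkin, B. Tsygan, The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal, J. Noncommut. Geom. 1 (2007).

[FS] G. Felder, B. Shoikhet, Deformation quantization with traces, Lett. Math. Phys. 53 (2000).

[K1] M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. 66 (2003).

[K2] M. Kontsevich, Operads and motives in deformation quantization, Lett. Math. Phys. 48 (1999).

[Ko] J.-L. Koszul, Crochet de Schouten–Nijenhuis et cohomologie, Astérisque, hors série (1985).

[KW] A. Khoroshkin, T. Willwacher, Real models for the framed little $n$-disks operads, arXiv:1705.08108.

[L] J. Lurie, Higher Algebra, Section 5.3.

[LaV] P. Lambrechts, I. Volić, Formality of the little $N$-disks operad, Mem. Amer. Math. Soc. 230 (2014).

[LV] J.-L. Loday, B. Vallette, Algebraic Operads, Springer, 2012.

[MR] M. Markl, E. Remm, Algebras with one operation including Poisson and other Lie-admissible algebras, J. Algebra 299 (2006).

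[P] J. P. Pridham, Quantisation of derived Poisson structures, preprint, 2017.

[S] B. Shoikhet, On the cyclic Formality conjecture, arXiv:math/9903183.

[SW] P. Salvatore, N. Wahl, Framed discs operads and Batalin–Vilkovisky algebras, Q. J. Math. 54 (2003).

[Ta] D. Tamarkin, Another proof of M. Kontsevich formality theorem, arXiv:math/9803025.

[To] B. Toën, Operations on derived moduli spaces of branes, preprint, 2013.

[WC] T. Willwacher, D. Calaque, Formality of cyclic cochains, Adv. Math. 231 (2012), arXiv:0806.4095.
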